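# A short proof that random tridiagonal matrices have irreducible characteristic polynomial and large Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bary-Soroker, Garzoni and Sodin proved, under the extended Riemann hypothesis, that the characteristic polynomial of a random tridiagonal integer matrix is irreducible with Galois group $A_n$ or $S_n$, except with exponentially small probability. We give a short proof. The mixing of transfer matrices modulo $p$ is reduced, by explicit $2\times2$ identities, to expansion for one fixed pair of integer matrices. A first-moment count then finishes the argument. Any fixed zero-free half-plane can replace the Riemann hypothesis, so a recent preprint of Cureton and Thorner makes the result unconditional.

## 1. Introduction

Let $V_1,V_2,\dots$ be independent, identically distributed, non-constant integer random variables. Assume that, for some $B,b>0$,
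$$\mathbb P(|V_1|\ge y)\le B(\log y)^{-b}\qquad(y\ge3).\tag{1}$$
Let $\alpha>0$ be the second largest point mass of $V_1$. Put
$$H_n=\begin{pmatrix}V_1&1&&\\1&V_2&\ddots&\\&\ddots&\ddots&1\\&&1&V_n\end{pmatrix},\qquad P_n(X)=\det(X-H_n).\tag{2}$$

For $k\ge1$ and $0<\delta\le\frac12$, consider the following hypothesis. For $\delta=\frac12$ it is the Riemann hypothesis for the fields concerned.

> $Z_k(\delta)$: If $K$ is $\mathbb Q$, or is generated by at most $k$ eigenvalues of an integer matrix of the form (2), then $\zeta_K$ has no zero with $\operatorname{Re}s>1-\delta$.

**Theorem 1.** *There are $C,c>0$, depending only on $B,b,\alpha,\delta$, such that:*

*(a) Under $Z_1(\delta)$, $P_n$ is irreducible over $\mathbb Q$ with probability at least $1-Ce^{-cn}$.*

*(b) Under $Z_4(\delta)$, $P_n$ is irreducible with Galois group $A_n$ or $S_n$ with probability at least $1-Ce^{-cn}$.*

### Previous results

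With $\delta=\frac12$, this is the main theorem of Bary-Soroker, Garzoni and Sodin [BGS, Theorem 1], for the same distributions and with the same dependence of the constants. Theirs is the only earlier proof I know. It follows the strategy that Breuillard and Varjú [BV] developed for polynomials with independent coefficients.

One point about the hypothesis needs care. The hypothesis displayed in the arXiv version of [BGS] is $Z_1(\frac12)$. Their argument for the Galois group, however, counts orbits on $6$-tuples of roots by the prime ideal theorem, and so uses $Z_6(\frac12)$. The need for fields generated by several roots is explicit in [BV, Theorem 2(2)]. Theorem 1 therefore assumes no more than the original proof uses.

A recent result removes the hypothesis altogether. A preprint of Cureton and Thorner [CT], which comes with a Lean formalization, states that the Dedekind zeta function of every number field has no zero with $\operatorname{Re}s>1-\frac1{6000}$ (see also [FSW]). Taking $\delta=\frac1{6000}$ gives the following.

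**Corollary 2 (using [CT]).** *The conclusion of Theorem 1(b) holds unconditionally, with $C,c$ depending only on $B,b,\alpha$.*

This covers the Galois-group assertion of [BGS] even under the narrowest reading of its hypothesis. I take [CT] as stated and use it only for this corollary. The proof of Theorem 1 relies only on published results.

### What is new

The contribution is a simpler proof.

| Step | In [BGS] | Here |
|---|---|---|
| Excluding $P_n=Q^m$ | Expansion modulo square-free integers [BGSa] | $H_n$ has simple spectrum |
| Generating the product group | Dickson's list of subgroups, Goursat's lemma, automorphisms of $\mathrm{PSL}_2(\mathbb F_p)$ | Explicit words (Lemma 3) |
| Spectral gap | Expansion for all generating sets [BrG] and for direct products [GS] | The same words, and expansion for one fixed pair [BG] |
| Averaging over primes | Second moment, two primes at a time, removal of exceptional primes | First moment, one prime at a time |

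The three expansion theorems in the middle column all build on the method of [BG]. We use none of them. Uniformity in the spectral parameters and the passage to direct products are both proved directly. The resulting mixing estimate, Proposition 4, holds for every large prime, whereas [BrG] and its recent extension [BB] exclude a set of primes. Like [BGS], we use the classification of multiply transitive groups in the last step.

**Credit for ideas.** Counting roots modulo primes comes from [BV], whose outline also notes that a first moment suffices. Transfer matrices modulo $p$, taken three steps at a time, come from [BGS]. The two unipotents that do not depend on the spectral parameter appear, over $\mathbb R$, in Bourgain [Bo]. Deducing expansion from a bounded product of subgroups is a standard device [Lu], and diagonal subgroups are used to build expanders in direct powers in [LS]. Isolating a coordinate by commutators goes back at least to Maurer and Rhodes [MR].

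## 2. Preliminaries

Over a commutative ring, write
$$u(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad \ell(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad h(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
With $[g,g']=gg'g^{-1}g'^{-1}$, we have
$$wu(r)w^{-1}=\ell(-r),\qquad [h(y),u(r)]=u\big((y^2-1)r\big).\tag{3}$$
Over a field, every element of $\mathrm{SL}_2$ has the form
$$u(s_1)\ell(s_2)u(s_3)\ell(s_4).\tag{4}$$
Indeed, if $g_{21}\neq0$ then $g=u\big(\frac{g_{11}-1}{g_{21}}\big)\,\ell(g_{21})\,u\big(\frac{g_{22}-1}{g_{21}}\big)$. Otherwise, apply this formula to $g\ell(1)$.

**Transfer matrices.** Put
$$T(r)=u(r)w=\begin{pmatrix}r&-1\\1&0\end{pmatrix},\qquad \Phi_n(\lambda)=T(\lambda-V_n)\cdots T(\lambda-V_1).$$
The recurrence $P_n=(X-V_n)P_{n-1}-P_{n-2}$, with $P_0=1$ and $P_{-1}=0$, gives
$$\Phi_n(\lambda)\binom10=\binom{P_n(\lambda)}{P_{n-1}(\lambda)}.\tag{5}$$

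**Simple roots.** An eigenvector of $H_n$ with a given eigenvalue is determined by its first coordinate. Since $H_n$ is real symmetric, $P_n$ always has $n$ distinct roots. They have absolute value at most $2+\max_{j\le n}|V_j|$.

**Two atoms.** Fix integers $v\ne v'$, each taken by $V_1$ with probability at least $\alpha$, and put $d=v'-v$. By (1),
$$|v|,|v'|\le\max\{3,\exp((B/\alpha)^{1/b})\}.$$
So constants depending on $d$ can be bounded in terms of $B,b,\alpha$.

**Quoted results.** Besides textbook algebraic number theory, we use three facts.

**(A) Expansion** [BG, Theorem 1]. *For each integer $d\ne0$ there are $p_0\ge5$ and $\kappa\ge1$ such that the following holds for every prime $p>p_0$. In any finite-dimensional unitary representation of $\mathrm{SL}_2(\mathbb F_p)$, a vector moved by at most $\varepsilon$ by both $u(d)$ and $\ell(d)$ is moved by at most $\kappa\varepsilon$ by every group element.*

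The cited theorem says that a fixed finite set generating a non-elementary subgroup of $\mathrm{SL}_2(\mathbb Z)$ gives expander Cayley graphs modulo large primes. It applies because $u(d)^2$ and $\ell(d)^2$ generate a free group of rank two. Every irreducible representation occurs in the regular one, so the spectral gap places the vector within $O_d(\varepsilon)$ of an invariant vector. This is (A).

**(B) The logarithmic derivative** [LO, Lemmas 5.4 and 5.6]. *Let $K$ be a number field of degree $m$ and discriminant $D_K$. For real $\tau$ put $\mathcal L=\log|D_K|+m\log(|\tau|+2)$. Then $\zeta_K$ has $O(\mathcal L)$ nontrivial zeros $\rho$ with $|\operatorname{Im}\rho-\tau|\le1$, counted with multiplicity. Summing over these zeros, for $\operatorname{Im}s=\tau$ and $\frac12\le\operatorname{Re}s\le2$,*
$$\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}=\sum_\rho\frac1{s-\rho}+O(\mathcal L).$$
*The implied constants are absolute.*

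**(C) Multiple transitivity** [Ca, Theorem 4.11]. *A $4$-transitive subgroup of $S_n$ with $n\ge25$ is $A_n$ or $S_n$.* This rests on the classification of finite simple groups and is needed only for part (b).

## 3. Mixing modulo a prime

Fix $k\ge1$, a prime $p\ge7$, and $\lambda=(\lambda_1,\dots,\lambda_k)\in\mathbb F_p^k$ with distinct coordinates. Regard $\mathbb F_p^k$ as a ring containing $\mathbb F_p$ diagonally. Let
$$G=\mathrm{SL}_2(\mathbb F_p^k)=\mathrm{SL}_2(\mathbb F_p)^k.$$
Let $\Delta=\mathrm{SL}_2(\mathbb F_p)$ be its diagonally embedded subgroup, and put $\Delta'=u(\lambda)\Delta u(-\lambda)$.

**Lemma 3.** *Every element of $G$ is a product of at most $L$ elements of $\Delta\cup\Delta'$, where $L$ depends only on $k$.*

*Proof.* Call an element *short* if it is a product of $O_k(1)$ elements of $\Delta\cup\Delta'$.

*Step 1: linear functions of $\lambda$.* For $y\in\mathbb F_p^\times$, (3) gives
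$$u\big((y^2-1)\lambda\big)=h(y)\cdot u(\lambda)h(y)^{-1}u(-\lambda)\in\Delta\Delta'.$$
Every $s\in\mathbb F_p$ equals $y^2-z^2$ with $y,z\ne0$. To see this, take $y,z=(q\pm s/q)/2$ with $q\ne0$ and $q^2\ne\pm s$, which is possible since $p-1>4$. Hence $u(sλ)=u((y^2-1)\lambda)\,u((z^2-1)\lambda)^{-1}$ is short. Since $u(s')$ and $w$ lie in $\Delta$, the elements $u(s\lambda+s')$ and $\ell(s\lambda+s')$ are short for all $s,s'\in\mathbb F_p$.

*Step 2: separating two coordinates.* For $i\neq j$, the element $\eta=(\lambda-\lambda_j)/(\lambda_i-\lambda_j)$ equals $1$ in coordinate $i$ and $0$ in coordinate $j$. Write $h(2)\in\mathrm{SL}_2(\mathbb F_p)$ in the form (4) and set
$$g_{ij}=u(s_1\eta)\ell(s_2\eta)u(s_3\eta)\ell(s_4\eta).$$
By Step 1, $g_{ij}$ is short. It equals $h(2)$ in coordinate $i$ and the identity in coordinate $j$.

*Step 3: isolating one coordinate.* Fix $i$ and $s\in\mathbb F_p$. Start with $g=u(3^{1-k}s)\in\Delta$, and replace $g$ by $[g_{ij},g]$ for each $j\ne i$ in turn. Each replacement makes coordinate $j$ trivial and keeps trivial coordinates trivial. By (3), it changes coordinate $i$ from $u(r)$ to $u(3r)$. After $k-1$ replacements we have a short element equal to $u(s)$ in coordinate $i$ and to the identity elsewhere.

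Multiplying $k$ such elements shows that $u(r)$ is short for every $r\in\mathbb F_p^k$. By (3), so is $\ell(r)$. Applying (4) in each coordinate finishes the proof. ∎

**Proposition 4.** *There is $\gamma=\gamma(k,d,\alpha)>0$ such that, for all primes $p>p_0$, all distinct $\lambda_1,\dots,\lambda_k\in\mathbb F_p$ and all $n\ge3$,*
$$\Big|\mathbb P\big(P_n(\lambda_1)=\dots=P_n(\lambda_k)=0\text{ in }\mathbb F_p\big)-(p+1)^{-k}\Big|\le e^{-\gamma n}.$$

*Proof.* Let $\Omega$ be the set of $k$-tuples of lines through the origin in $\mathbb F_p^2$, so $|\Omega|=(p+1)^k$. The group $G$ acts transitively on $\Omega$. It therefore acts unitarily, with no nonzero invariant vector, on the space of functions $\Omega\to\mathbb C$ with sum zero. Let $M$ be the expectation of the operator $T(\lambda-V_1)$ on this space. By independence, the expectation of $\Phi_n(\lambda)$ is $M^n$. We bound $\|M^3\|$.

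Put $t=T(\lambda-v)$ and $t'=T(\lambda-v')$. Direct multiplication gives
$$t'=u(-d)\,t=t\,\ell(d).\tag{6}$$
The point is that $u(-d)$ and $\ell(d)$ do not depend on $\lambda$.

Let $f$ be a unit vector. If $g,g'$ are independent copies of $\Phi_3(\lambda)$, then
$$\mathbb E\|gf-g'f\|^2=2-2\|M^3f\|^2.$$
Each word of length three in $t,t'$ occurs with probability at least $\alpha^3$. So any two such words $g,g'$ satisfy
$$\|gf-g'f\|\le\varepsilon:=\alpha^{-3}\sqrt{2-2\|M^3f\|^2}.$$

Compare the word $t^3$ with the following three words, rewritten using (6):
$$t't^2=t\cdot\ell(d)\cdot t^2,\qquad tt't=t\cdot u(-d)\cdot t^2,\qquad t^2t'=t\cdot\big(tu(-d)t^{-1}\big)\cdot t^2.$$
We find that $\ell(d)$, $u(-d)$ and $tu(-d)t^{-1}$ each move the unit vector $\varphi=t^2f$ by at most $\varepsilon$. An element and its inverse move $\varphi$ by the same amount, and $t\ell(d)t^{-1}=u(-d)$ by (6). Hence all four of
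$$u(d),\quad\ell(d),\quad tu(d)t^{-1},\quad t\ell(d)t^{-1}$$
move $\varphi$ by at most $\varepsilon$.

Since $t\in u(\lambda)\Delta$, we have $t\Delta t^{-1}=\Delta'$. Apply (A) to the two representations of $\Delta$ in which $g$ acts as $g$ and as $tgt^{-1}$. It shows that every element of $\Delta\cup\Delta'$ moves $\varphi$ by at most $\kappa\varepsilon$. By Lemma 3 and the triangle inequality, every element of $G$ moves $\varphi$ by at most $L\kappa\varepsilon$.

The average of $g\varphi$ over $G$ is invariant, hence zero. Thus $1\le L\kappa\varepsilon$. As $f$ was arbitrary,
$$\|M^3\|^2\le1-\frac{\alpha^6}{2L^2\kappa^2}.$$
Since $\|M\|\le1$, there is $\gamma=\gamma(k,d,\alpha)>0$ with $\|M^n\|\le\|M^3\|^{\lfloor n/3\rfloor}\le e^{-\gamma n}$ for all $n\ge3$.

Finally, let $\xi,\xi'\in\Omega$ be the constant tuples given by the first and second coordinate axes. By (5), the event in the proposition is $\Phi_n(\lambda)\xi=\xi'$. Its probability is
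$$|\Omega|^{-1}+\big\langle M^n(\mathbf 1_\xi-|\Omega|^{-1}),\ \mathbf 1_{\xi'}-|\Omega|^{-1}\big\rangle,$$
where the inner product uses counting measure. Both centred indicator functions have norm at most $1$, and the result follows. ∎

## 4. Galois orbits give roots modulo primes

This section is a one-sided form of the count in [BV], proved here for a general zero-free half-plane. For $x\ge2$ and primes $p\le x$, put $W(p)=(1-p/x)\log p$. Let $a_K(p)$ be the number of prime ideals of norm $p$ in a number field $K$.

**Lemma 5 (prime ideal theorem).** *If $K$ has degree $m$ and $\zeta_K$ has no zero with $\operatorname{Re}s>1-\delta$, then*
$$\sum_{p\le x}W(p)a_K(p)=\frac x2+O_\delta\big((m+\log|D_K|)\,x^{1-\delta/2}\big).$$

*Proof.* Write $-\zeta_K'/\zeta_K(s)=\sum_j\Lambda_K(j)j^{-s}$. Mellin inversion gives
$$\sum_{j\le x}\Lambda_K(j)\Big(1-\frac jx\Big)=\frac1{2\pi i}\int_{\operatorname{Re}s=2}-\frac{\zeta_K'}{\zeta_K}(s)\frac{x^s}{s(s+1)}\,ds.$$
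By (B) and the hypothesis, $\zeta_K'/\zeta_K(s)+1/(s-1)=O_\delta(\mathcal L)$ for $1-\delta/2\le\operatorname{Re}s\le2$. Move the contour to $\operatorname{Re}s=1-\delta/2$. The pole at $1$ contributes $x/2$. The new integral converges absolutely and is bounded by the stated error.

On the left, $\Lambda_K(p)=a_K(p)\log p$. Since $\Lambda_K(p^i)\le m\log p$, the higher prime powers contribute $O(m\sqrt x)$. ∎

**Lemma 6.** *Let $P\in\mathbb Z[X]$ be monic of degree $n\ge k$, with distinct roots of absolute value at most $R$, where $R\ge1$. Suppose that the zeta function of every field generated by $k$ of its roots has no zero with $\operatorname{Re}s>1-\delta$.*

*Let $r$ be the number of Galois orbits on ordered $k$-tuples of distinct roots. Let $N_p$ be the number of ordered $k$-tuples of distinct roots of $P$ in $\mathbb F_p$. Then*
$$\sum_{p\le x}W(p)N_p\ge\frac{rx}2-O_{k,\delta}\big(n^{k+2}x^{1-\delta/2}\log(2R)\big).$$

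*Proof.* Choose representatives $\mathbf a_1,\dots,\mathbf a_r$ of the orbits, and put $K_i=\mathbb Q(\mathbf a_i)$. The degree $m_i$ of $K_i$ is the size of the $i$-th orbit, so $\sum_i m_i\le n^k$.

We first show that
$$N_p\ge\sum_{i=1}^r a_{K_i}(p)\qquad\text{if }p\nmid\operatorname{disc}P.\tag{7}$$
Fix a prime $\mathfrak P$ above $p$ in the splitting field. The roots of $P$ remain distinct modulo $\mathfrak P$. Let $\mathfrak p$ be a prime of $K_i$ of norm $p$. The Galois group is transitive on the primes above $p$, so we can choose $\sigma$ in it with
$$\mathfrak p=\{y\in\mathcal O_{K_i}:\sigma y\in\mathfrak P\}.$$
Each coordinate of $\mathbf a_i$ is congruent modulo $\mathfrak p$ to a rational integer. Hence $\sigma\mathbf a_i\bmod\mathfrak P$ is a tuple of distinct roots in $\mathbb F_p$. This tuple determines $\sigma\mathbf a_i$, hence $i$ and $\sigma|_{K_i}$, hence $\mathfrak p$. This proves (7).

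Next we bound $D_{K_i}$. Build $K_i$ by adjoining the coordinates of $\mathbf a_i$ one at a time. When a root $a$ is adjoined, the relative different divides the derivative at $a$ of its relative minimal polynomial, and so divides $P'(a)$. Every conjugate of $P'(a)$ is nonzero and has absolute value at most $(2R)^{n}$. Differents multiply in towers, so taking norms gives
$$\log|D_{K_i}|\le k\,n\,m_i\log(2R).$$

Finally, the primes dividing $\operatorname{disc}P$ contribute at most
$$m_i\log|\operatorname{disc}P|\le m_in^2\log(2R)$$
to $\sum_{p\le x}W(p)a_{K_i}(p)$. Apply Lemma 5 to each $K_i$, discard these primes, and sum using (7). ∎

## 5. Proof of Theorem 1

Fix $k$ and assume $Z_k(\delta)$. Implied constants may depend on $k,\delta,B,b,\alpha$. By enlarging $C$, we may assume that $n$ is large.

Let $F$ be the event that the Galois group of $P_n$ is not $k$-transitive on its $n$ roots. With $\gamma$ from Proposition 4 and $N_p$ defined for $P=P_n$, put
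$$x=e^{\gamma n/(k+1)},\qquad S=\sum_{p\le x}W(p)N_p.$$

*Upper bound.* For $p_0<p\le x$, Proposition 4 gives
$$\mathbb EN_p\le p^k\big((p+1)^{-k}+e^{-\gamma n}\big)\le1+1/x.$$
The primes $p\le p_0$ contribute $O(1)$ to $S$, since $N_p\le p^k$. By Lemma 5 for $K=\mathbb Q$,
$$\mathbb ES\le\frac x2+O(x^{1-\delta/2}).\tag{8}$$

*Lower bound.* Let $E$ be the event that $|V_j|<\exp(x^{\delta/4})$ for all $j\le n$. By (1),
$$\mathbb P(E^c)\le Bn\,x^{-b\delta/4}.$$
On $E$, Lemma 6 applies with $R=2+\exp(x^{\delta/4})$. There is always at least one orbit, and on $F$ there are at least two. Off $E$ we still have $S\ge0$. So in all cases
$$S\ge(\mathbf 1_E+\mathbf 1_{E\cap F})\frac x2-O(n^{k+2}x^{1-\delta/4}).\tag{9}$$

*Conclusion.* Taking expectations in (9) and comparing with (8) gives
$$\mathbb P(E)+\mathbb P(E\cap F)\le1+O(n^{k+2}x^{-\delta/4}).$$
Since $x$ grows exponentially in $n$,
$$\mathbb P(F)\le\mathbb P(E^c)+\mathbb P(E\cap F)\le2\,\mathbb P(E^c)+O(n^{k+2}x^{-\delta/4})\le Ce^{-cn}.$$

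The roots of $P_n$ are simple, so transitivity implies irreducibility. Thus $k=1$ proves (a), and $k=4$ together with (C) proves (b). ∎
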